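\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
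\DeclareMathOperator{\supp}{supp}

\title[Gromov--Wasserstein distances between smooth densities]{Minimax Estimation of Gromov--Wasserstein Distances between Smooth Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that smoothness removes the curse of dimensionality from the estimation of the unregularized $2$-Gromov--Wasserstein distance $D_2$, and we find how much smoothness is needed. Given $n$ samples from each of two $s$-H\"older densities on compact semialgebraic subsets of $\R^d$, the minimax risk for $D_2^2$ is of order $n^{-1/2}$ if $s>d-4$, and of order
\[
n^{-(s+2)/(s+d)}
\]
up to logarithmic factors if $s\le d-4$. The densities may vanish, and nothing is assumed about optimal couplings. The same rates hold for every $(p,q)$-Gromov--Wasserstein cost with $p$ even and $q\ge1$, and for all real $p\ge2$ when $s\le d/2-3$. For $s>d-4$, positive densities on convex domains and a unique optimal coupling, we also prove a central limit theorem centered at $D_2^2$, which gives confidence intervals in every dimension. The proofs use no regularity theory for transport maps. They rest on a variance inequality for the Kantorovich potentials of an arbitrary semiconcave cost, valid on the pieces of a semialgebraic decomposition of the density.
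\end{abstract}
\maketitle

\section{Introduction}

For compactly supported probability measures $\mu,\nu$ on $\R^d$, the $(p,q)$-Gromov--Wasserstein (GW) distance of M\'emoli \cite{Mem} and Sturm \cite{Stu} is given by
\begin{equation}\label{eq:gw}
D_{p,q}^p(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}J(\gamma),\qquad J(\gamma)=\iint k(z,z')\,d\gamma(z)\,d\gamma(z'),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings and
\[
k\bigl((x,y),(x',y')\bigr)=\bigl|\|x-x'\|^q-\|y-y'\|^q\bigr|^p .
\]
It compares two distributions up to isometry. The two most common choices are $D_2=D_{2,1}$ and $D_{2,2}$.

The empirical plug-in estimator of \eqref{eq:gw} is now well understood. For $d>4$ its worst-case error is of order $n^{-2/d}$. This was proved for $D_{2,2}$ by Zhang, Goldfeld, Mroueh and Sriperumbudur \cite{ZGMS}, whose upper bound Paliy \cite{Pal} extended to even $p$ and $q$. Leung, Okada and Wong proved it for $D_2$ \cite{LOW1}, and then for all $p\ge2$ and $q\ge1$ \cite{LOW2}. Kato and Wang \cite{KW1,KW2} showed for $D_{2,2}$ that, over arbitrary measures, no estimator does better by more than a logarithm. Root-$n$ limit laws are available in discrete, semi-discrete and entropically regularized settings \cite{RGK,RMPG}.

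These results leave open whether the distance between two continuous distributions in high dimension can be estimated at the parametric rate under smoothness assumptions. Plugging in a density estimator and using Lipschitz continuity in $W_1$ gives the rate $n^{-(s+1)/(2s+d)}$ for $s$-H\"older densities and $d\ge3$ \cite{NWB}, which never reaches $n^{-1/2}$. For the classical optimal transport (OT) cost $W_2^2$, Manole, Balakrishnan, Niles-Weed and Wasserman \cite{MBNW} obtained the parametric rate and a central limit theorem. Their analysis needs densities bounded below and a smooth, strongly convex Brenier potential, which Caffarelli's theory supplies. Nothing comparable is available for GW. The problem is nonconvex, its minimizers need not be unique, and even the existence of an optimal map is a delicate question \cite{DLV}.

\subsection{Main results and proof overview}
Let $\cX,\cY\subset\Omega:=[0,1]^d$ be compact semialgebraic sets with nonempty interior, such as balls or polytopes. For $s,L>0$, let $\cP_s(\cX)$ be the set of probability measures $\rho\mathbf 1_{\cX}\,dx$ with $\|\rho\|_{C^s(\Omega)}\le L$. No lower bound on $\rho$ is imposed. The minimax risk is
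\[
\mathcal R_n=\inf_{\widehat D}\ \sup_{\mu\in\cP_s(\cX),\,\nu\in\cP_s(\cY)}\E\bigl|\widehat D-D_{p,q}^p(\mu,\nu)\bigr|,
\]
where $\widehat D$ ranges over functions of $n$ independent observations from each measure.

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge1$, $s>0$, $p\ge2$ and $q\ge1$. The following bounds hold for all large $n$, with constants depending only on $d,s,L,p,q,\cX,\cY$.
\begin{enumerate}
\item[(a)] If $p$ is an even integer, in particular for $D_2$ and $D_{2,2}$, then
\[
\mathcal R_n\lesssim
\begin{cases}
n^{-1/2},& s>d-4,\\
n^{-\frac{s+2}{s+d}}(\log n)^C,& s\le d-4.
\end{cases}
\]
\item[(b)] For every real $p\ge2$, $\ \mathcal R_n\lesssim\bigl(n^{-\frac{s+2}{s+d}}+n^{-1/3}\bigr)(\log n)^C$.
\item[(c)] For every real $p\ge2$ and every $L\ge L_0(d,s,\cX,\cY)$,
\[
\mathcal R_n\gtrsim n^{-1/2}+n^{-\frac{s+2}{s+d}}(\log n)^{-3}.
\]
\end{enumerate}
\end{theorem}

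For even $p$, root-$n$ estimation is therefore possible when $s>d-4$ and impossible when $s<d-4$. For $d>4$ and $s\downarrow0$, the exponent tends to the plug-in exponent $2/d$. For other $p$, parts (b) and (c) match up to logarithms when $s\le d/2-3$; we do not determine the rate for larger $s$. Our estimators depend on $s$ and $L$, and we make no claim about their running time.

The second result concerns inference. For $\pi\in\cP(\Omega^2)$, define the linearized cost
\begin{equation}\label{eq:cpi}
c_\pi(z)=2\int k(z,z')\,d\pi(z').
\end{equation}

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $(p,q)=(2,1)$ and $s>\max(d-4,0)$, and let $\cX,\cY$ be convex. There are estimators $\widehat D_n$ and $\widehat V_n$ with the following property. Suppose that $\mu\in\cP_s(\cX)$ and $\nu\in\cP_s(\cY)$ have positive densities in the interiors of $\cX$ and $\cY$, and that \eqref{eq:gw} has a unique minimizer $\gamma^*$. Let $(f^*,g^*)$ be Kantorovich potentials of $(\mu,\nu)$ for the cost $c_{\gamma^*}$, and put $V=\Var_\mu f^*+\Var_\nu g^*$. Then
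\[
\sqrt n\,\bigl(\widehat D_n-D_2^2(\mu,\nu)\bigr)\xrightarrow{\ d\ }N(0,V),\qquad \widehat V_n\xrightarrow{\ \PP\ }V .
\]
\end{theorem}

When $V>0$, this gives asymptotically exact confidence intervals.

We now outline the upper bound. A min-max formula reduces the problem to estimating the OT values $T_{c_\pi}(\mu,\nu)$ uniformly in $\pi$. We fit smooth pilot densities to half of the data and compute their Kantorovich potentials $(\widetilde f_c,\widetilde g_c)$ for each cost $c$. We then average these potentials against the empirical measures $\widehat\mu_n',\widehat\nu_n'$ of the other half. The error of the resulting estimate $\widehat T_c$ is
\begin{equation}\label{eq:decomp}
\widehat T_c-T_c(\mu,\nu)=-\underbrace{G_c(\widetilde f_c,\widetilde g_c)}_{\text{duality gap}}
+\underbrace{\int\widetilde f_c\,d(\widehat\mu_n'-\mu)+\int\widetilde g_c\,d(\widehat\nu_n'-\nu)}_{\text{sampling error}} .
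\end{equation}

One geometric statement controls both terms. At each scale $r$, we cut every dyadic cube into polylogarithmically many pieces. A piece is either \emph{light}, with mass at most about $r^{s+d}$, or it can be crossed by a well-spread family of curves. On a light piece, semiconcavity alone determines a potential to within about $r^2$, up to an affine function. On the other pieces, the duality gap bounds the variance of the error in the potential. The light pieces contribute about $r^{-d}\cdot r^2\cdot(r^{s+d}/n)^{1/2}=n^{-1/2}r^{(s+4-d)/2}$. Summing over $r\ge n^{-1/(s+d)}$ gives both the rate and the threshold.

To make the sampling error uniform in $c$, we need the costs $c_\pi$ to have sup-norm entropy exponent below $1$. We prove this for even $p$, and it is the only place where evenness is used. The lower bound is built from many light pieces, whose masses cannot be estimated individually.

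\subsection{Organization}
Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:pieces} constructs the pieces, and Section~\ref{sec:duality} contains the min-max formula and the variance inequality. Sections~\ref{sec:main} and~\ref{sec:clt} prove the two theorems. Appendices~\ref{app:A}--\ref{app:C} contain the deferred proofs.

\subsection{Notation}
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and constants named $C$, depend only on $d,s,L,p,q,\cX,\cY$. The $C^s$ norm bounds the derivatives of order at most $\lceil s\rceil-1$ and the $(s+1-\lceil s\rceil)$-H\"older seminorms of those of top order. Scales $r$ are dyadic numbers $2^{-j}\le1$. We write $\cD_r$ for the partition of $\Omega$ into cubes of side $r$, $3Q$ for the concentric triple of a cube, and $\ell_r=1+\log(1/r)$. The uniform distribution on $S$ is $U_S$, the $\mu$-average of $u$ over $S$ is $u_S$, and $\osc_Su=\sup_Su-\inf_Su$. Covering numbers are denoted by $\mathcal N$.

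\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport with semiconcave costs}
Let $B=[-1,2]^d$. Fix $x_\circ\in\cX$ and a constant $A$, to be chosen in Proposition~\ref{prop:costs}. Let $\cV$ be the class of $A$-Lipschitz functions $f$ on $B$ for which $A\|x\|^2-f$ is convex. Let $\cK$ be the class of costs $c$ on $B\times B$ with $|c|\le A$ and $c(\cdot,y),c(x,\cdot)\in\cV$ for all $x,y$. Put $T_c(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}\int c\,d\gamma$.

A pair $f,g\in\cV$ is \emph{admissible} for $c$ if $f(x_\circ)=0$ and $f(x)+g(y)\le c(x,y)$ on $B\times B$. Its \emph{gap} is
\[
G_c(f,g)=T_c(\mu,\nu)-\int f\,d\mu-\int g\,d\nu\ \ge0,
\]
and the pair is \emph{optimal} for $(\mu,\nu)$ if the gap is zero. For $c\in\cK$, every $c$-transform lies in $\cV$. Optimal pairs therefore exist, by Kantorovich duality on $B\times B$ \cite[Theorem~5.10]{Vil}, and they are uniformly bounded.

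\subsection{Semialgebraic sets}
A set has \emph{complexity} at most $K$ if it is a Boolean combination of at most $K$ polynomial inequalities of degree at most $K$, with arbitrary real coefficients. The complexity of a function is that of its graph. We use three standard facts \cite{vdD}. Sets of bounded complexity form a VC class. Boolean operations, projections, compositions and differentiation preserve bounded complexity. A univariate function of bounded complexity has boundedly many intervals of monotonicity.

We also use the following consequence of Kurdyka's $L$-regular decomposition \cite{Kur}, in its version with parameters \cite[Section~1]{KP}.

\begin{theorem}[Kurdyka; Kurdyka--Parusi\'nski]\label{thm:kur}
For all $d\ge2$ and $K_0$ there is $K$ with the following property. Up to a null set, every bounded subset of $\R^d$ of complexity at most $K_0$ is a disjoint union of at most $K$ sets, each of which has the form
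\[
\{(x',x_d):x'\in E',\ a(x')<x_d<b(x')\}
\]
in some orthonormal coordinates. Here $E'$ is open, $a<b$ are $C^1$ on $E'$ with $\|\nabla a\|,\|\nabla b\|\le K$, and $E',a,b$ have complexity at most $K$.
\end{theorem}

\subsection{Empirical processes and entropy}
Let $\widehat\mu_n$ be an empirical measure of $\mu$. For a class of $N$ functions $w$ with $\|w\|_\infty\lesssim1$ and $\|w\|_{L^2(\mu)}\le\eps$, Bernstein's inequality gives \cite[Lemmas~2.2.9 and~2.2.10]{vdVW}
\begin{equation}\label{eq:bern}
\E\max_w\Bigl|\int w\,d(\widehat\mu_n-\mu)\Bigr|\lesssim\eps\sqrt{\frac{\log 2N}{n}}+\frac{\log 2N}{n}.
\end{equation}
Let $\cS$ be the class of sets of complexity at most a given constant, and let $0<v\le2$ and $t\ge1$. The VC maximal inequality and Talagrand's inequality \cite[Corollary~3.5.8, Theorems~3.6.9 and~3.3.9]{GN} give, with probability at least $1-\exp(-t)$,
\begin{equation}\label{eq:vc}
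\sup_{S\in\cS,\ \mu(S)\le v}|\widehat\mu_n(S)-\mu(S)|\lesssim\sqrt{\frac{v\lambda}{n}}+\frac\lambda n,\qquad\lambda=t+\log\frac4v .
\end{equation}
Finally, on a cube in $\R^m$, a class of uniformly bounded and uniformly Lipschitz convex functions has sup-norm entropy $O(\eps^{-m/2})$ (Bronshtein), and the unit ball of $C^j$ has entropy $O(\eps^{-m/j})$ (Kolmogorov--Tikhomirov); see \cite[Corollary~2.7.10, Theorem~2.7.1]{vdVW}.

\section{Decomposition of a smooth density}\label{sec:pieces}

A density that vanishes need not satisfy any Poincar\'e inequality. The following notion serves as a local substitute.

\begin{definition}\label{def:linked}
A bounded set $S\subset\R^d$ of positive volume is \emph{$(K,r)$-linked} if there is a random $C^1$ curve $\Gamma:[0,1]\to S$ such that
\begin{enumerate}
\item[(i)] the law of $(\Gamma(0),\Gamma(1))$ is at least $K^{-1}U_S\otimes U_S$;
\item[(ii)] for every $t$, the law of $\Gamma(t)$ is at most $KU_S$;
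\item[(iii)] every realization has complexity at most $K$ and satisfies $\|\dot\Gamma\|\le Kr$.
\end{enumerate}
\end{definition}

By (iii), each coordinate of $\dot\Gamma$ has boundedly many intervals of monotonicity. Hence $\dot\Gamma$ has total variation at most $C_Kr$.

\begin{proposition}\label{prop:linked}
For all $d$ and $K_0$ there is $K$ with the following property. Let $E\subset\R^d$ have complexity at most $K_0$ and diameter at most $R$, and let $0<\tau\le1$. Up to a null set, $E$ is a disjoint union of at most $K(1+\log(1/\tau))^{d-1}$ sets of complexity at most $K$, each of which is $(K,R)$-linked or has volume at most $K\tau R^d$.
\end{proposition}

The proof is in Appendix~\ref{app:A}. We apply the proposition to level sets of Taylor polynomials, a device that goes back to Yomdin \cite{Yom}. For $\mu=\rho\mathbf 1_\cX\,dx\in\cP_s(\cX)$ and $Q\in\cD_r$, the Taylor polynomial $P_Q$ of degree $\lceil s\rceil-1$ at the center of $Q$ satisfies
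\begin{equation}\label{eq:taylor}
|\rho-P_Q|\le C_0r^s\quad\text{on }Q .
\end{equation}

\begin{corollary}\label{cor:pieces}
There are constants $C_1$ and $K$ such that the following holds with $m_r:=C_1\ell_rr^{s+d}$. For $\mu\in\cP_s(\cX)$ and $Q\in\cD_r$, the set $Q\cap\cX$ is, up to a null set, a disjoint union of $O(\ell_r^d)$ sets of complexity at most $K$, called \emph{pieces}. Every piece $S$ with $\mu(S)>m_r$ is $(K,r)$-linked and satisfies $\sup_S\rho\le4\inf_S\rho$.
\end{corollary}

\begin{proof}
The set $Q\cap\cX\cap\{P_Q\le4C_0r^s\}$ has mass $O(r^{s+d})$ and forms one piece. Split the rest into the $O(\ell_r)$ sets on which $2^j<P_Q/(4C_0r^s)\le2^{j+1}$. There $\frac34P_Q\le\rho\le\frac54P_Q$, so $\rho$ varies by a factor less than $4$ on each of them. Apply Proposition~\ref{prop:linked} to each with $R=\sqrt d\,r$ and $\tau=r^s$. The resulting sets that are not linked have mass $O(r^{s+d})$, which is at most $m_r$ if $C_1$ is large.
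\end{proof}

A piece at scale $r$ is \emph{heavy} if $\mu(S)>m_r$, and \emph{light} otherwise. The pieces depend on the unknown density. They appear only in the analysis.

\section{Duality}\label{sec:duality}

The paper \cite{LOW2} bounds the plug-in error in terms of the potentials of the costs \eqref{eq:cpi}, by a local duality argument. We use the same costs in an exact formula, into which any estimator of the OT values can be inserted.

\begin{theorem}[Min-max formula]\label{thm:minmax}
For all $\mu,\nu\in\cP(\Omega)$,
\begin{equation}\label{eq:minmax}
D_{p,q}^p(\mu,\nu)=\inf_{\gamma_0\in\cP(\Omega^2)}\ \sup_{\pi\in\cP(\Omega^2)}\Bigl\{J(\gamma_0)-\int c_\pi\,d\gamma_0+T_{c_\pi}(\mu,\nu)\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
The expression $J(\gamma_0)+\int c_\pi\,d(\gamma-\gamma_0)$ is affine and weakly continuous in each of $\pi$ and $\gamma$. By Sion's theorem \cite{Sio}, the supremum in \eqref{eq:minmax} equals
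\[
\min_{\gamma\in\Pi(\mu,\nu)}\ \sup_\pi\Bigl\{J(\gamma_0)+\int c_\pi\,d(\gamma-\gamma_0)\Bigr\}.
\]
The choice $\pi=(\gamma+\gamma_0)/2$ shows that the inner supremum is at least $J(\gamma)$. It equals $J(\gamma)$ when $\gamma_0=\gamma$.
\end{proof}

\subsection{Structure of the linearized costs}
Let $\cC=\{c_\pi:\pi\in\cP(\Omega^2)\}$, regarded as functions on $B\times B$.

\begin{proposition}\label{prop:costs}
Let $p\ge2$ and $q\ge1$. If $A$ is large enough, then $\cC\subset\cK$. Moreover, for $0<\eta\le1$,
\[
\log\mathcal N(\eta,\cC,\|\cdot\|_\infty)\lesssim\eta^{-\sigma}\log^2(2/\eta),\qquad
\sigma=\begin{cases}\frac{4d}{4d+1}&\text{if $p$ is even},\\ 2&\text{otherwise}.\end{cases}
\]
\end{proposition}

The proof is in Appendix~\ref{app:costs}. The costs used in \cite{LOW1} involve signed measures and can fail to be semiconcave. This does not happen here, because $\pi$ is positive.

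\subsection{Stability of the potentials}
Let $\mu\in\cP_s(\cX)$, $\nu\in\cP_s(\cY)$ and $c\in\cK$. Let $\gamma$ be an optimal plan for $T_c(\mu,\nu)$, let $(f,g)$ be an optimal pair, and let $(f',g')$ be any admissible pair, with gap $G$. Put
\[
u=f'-f,\qquad e(x)=\int\bigl(c(x,y)-f'(x)-g'(y)\bigr)\,\gamma(dy\mid x),\qquad G_Q=\int_Qe\,d\mu .
\]
Then $e\ge0$ and $\sum_{Q\in\cD_r}G_Q=G$.

\begin{proposition}[Variance inequality]\label{prop:var}
There are numbers $0\le\omega_Q\lesssim r$, indexed by $Q\in\cD_r$, with $\sum_{Q\in\cD_r}\omega_Q\lesssim r^{2-d}$ and the following properties.
\begin{enumerate}
\item[(i)] There is an affine function $\lambda_Q$ with $|u-\lambda_Q|\lesssim\omega_Q$ on $3Q$.
\item[(ii)] If $Q$ contains a heavy piece, then $\osc_Qu\lesssim\omega_Q+G_Q/m_r$.
\item[(iii)] For every heavy piece $S\subset Q$ at scale $r$,
\[
\int_S(u-u_S)^2\,d\mu\lesssim(\omega_Q+\osc_Qu)\int_Se\,d\mu .
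\]
\end{enumerate}
The same statements hold for $g'-g$ and $\nu$.
\end{proposition}

The proof is in Appendix~\ref{app:var}. We use two consequences. Since $u$ is bounded, (iii) gives, at every scale,
\begin{equation}\label{eq:globalvar}
\sum_{S\text{ heavy}}\int_S(u-u_S)^2\,d\mu\lesssim G .
\end{equation}
Next, let $u_r$ equal $u_S$ on each heavy piece $S$ at scale $r$, and $\lambda_Q$ on each light piece of $Q\in\cD_r$. Put $b_Q=\omega_Q+G_Q/m_r$. As $G_Q\le b_Qm_r$, every piece $S\subset Q$ satisfies
\begin{equation}\label{eq:local}
\sup_S|u-u_r|\lesssim b_Q,\qquad\|u-u_r\|_{L^2(S,\mu)}\lesssim b_Q\sqrt{m_r},\qquad\text{and}\qquad\sum_{Q\in\cD_r}b_Q\lesssim r^{2-d}+\frac G{m_r}.
\end{equation}

\subsection{Further remarks}

\begin{remark}[Related stability estimates]
For the quadratic cost and a density bounded above and below on a convex set, variance inequalities for potentials are due to Delalande and M\'erigot \cite{DM}; see also \cite{LM}. Han and Zhu \cite{HZ} derive such inequalities from semiconcavity along segments. Ford \cite{For} uses chains along curves whose velocity has bounded variation to quantify uniqueness of potentials. Our proof is of the same kind. What we need in addition is a local constant, valid for every semiconcave cost and near the zeros of the density.
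\end{remark}

\begin{remark}[Unequal dimensions]
Apart from Proposition~\ref{prop:costs}, whose proof is unchanged, the upper bounds treat the two marginals separately. They therefore hold for densities on $\R^{d_x}$ and $\R^{d_y}$ with $d=d_x\vee d_y$. We do not know whether $d_x\wedge d_y$ can be used, as it can for the plug-in estimator \cite{LOW1,LOW2}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof of the upper bounds}
At the cost of a constant factor, assume that there are $2n$ observations from each measure. The first halves give the empirical measures $\widehat\mu_n,\widehat\nu_n$, and the second halves give $\widehat\mu_n',\widehat\nu_n'$. Fix a scale $h$ with
\[
h^{s+d}\asymp(\log n)^{4d+6}/n .
\]
For a scale $r_0\ge h$, define
\[
\delta_n(r_0)=h^{s+2}+n^{-1/2}\sum_{h\le r\le r_0}\ell_r^{2d+2}r^{(s+4-d)/2},\qquad\delta_n=\delta_n(1)\ge n^{-1/2}.
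\]
Summing the series gives
\begin{equation}\label{eq:delta}
\delta_n\lesssim n^{-1/2}\quad\text{if }s>d-4,\qquad\delta_n\lesssim n^{-\frac{s+2}{s+d}}(\log n)^C\quad\text{if }s\le d-4 .
\end{equation}

\subsubsection*{Step 1: The pilot densities}
Let $\cS$ be the class of sets of complexity at most a large constant. It must contain every intersection of at most two pieces and two sets defined by a polynomial inequality of degree at most $\lceil s\rceil$. Let $\psi(t)=\sqrt t\log(30/t)$, which increases on $(0,4]$. In the spirit of Yatracos \cite{Yat}, choose $\widetilde\mu\in\cP_s(\cX)$ to minimize
\[
\Delta_n(\alpha)=\sup_{S\in\cS}\frac{|\widehat\mu_n(S)-\alpha(S)|}{\psi(\alpha(S)+1/n)}
\]
to within $1/n$. The choice can be made measurably from a countable dense subset of $\cP_s(\cX)$. Define $\widetilde\nu$ in the same way.

\begin{lemma}\label{lem:pilot}
There is a random variable $Z\ge1$, depending on the first halves only, with $\PP(Z>C_2t)\le2\exp(-t)$ for $t\ge1$, such that on the event $\mathcal G=\{Z\le C_2\log n\}$,
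\begin{equation}\label{eq:pilot}
|\widetilde\mu(S)-\mu(S)|\lesssim\kappa_r\bigl(\sqrt{\mu(S)}+\sqrt{m_r}\bigr),\qquad\kappa_r:=Z\ell_rn^{-1/2},
\end{equation}
for all $S\in\cS$ and all scales $r\ge h$. The same holds for $\widetilde\nu$ and $\nu$.
\end{lemma}

The proof is in Appendix~\ref{app:C}.

\subsubsection*{Step 2: The duality gap}
The next bound holds simultaneously for all semiconcave costs.

\begin{proposition}\label{prop:trace}
Let $n$ be large. On $\mathcal G$, for all $c\in\cK$, all $u$ and $G$ as in Proposition~\ref{prop:var}, and every scale $r_0\ge h$,
\begin{equation}\label{eq:trace}
\Bigl|\int u\,d(\widetilde\mu-\mu)\Bigr|\le\frac G4+CZ\delta_n(r_0)+C_{r_0}Zn^{-1/2}\osc_\cX u .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi=\widetilde\mu-\mu$. It has total mass zero, so we may subtract a constant from $u$ and assume $|u|\le\osc_\cX u$ on $\cX$. Write
\[
u=u_{r_0}+\sum_{h<r\le r_0}(u_{r/2}-u_r)+(u-u_h).
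\]
Suppose that $T$ is an intersection of at most two pieces, that $\mu(T)\lesssim m_r$, and that $\lambda$ is affine. Integrating \eqref{eq:pilot} over the level sets $T\cap\{\pm\lambda>t\}$ gives
\begin{equation}\label{eq:affine}
\Bigl|\int_T\lambda\,d\xi\Bigr|\lesssim\kappa_r\sqrt{m_r}\,\sup_T|\lambda| .
\end{equation}

\emph{Intermediate scales.} Let $Q'\in\cD_{r/2}$ be a child of $Q\in\cD_r$, and let $T=S\cap S'$ for pieces $S$ of $Q$ and $S'$ of $Q'$. By \eqref{eq:local}, the function $w=u_{r/2}-u_r$ satisfies
\[
\sup_T|w|\lesssim b_Q+b_{Q'},\qquad\|w\|_{L^2(T,\mu)}\lesssim(b_Q+b_{Q'})\sqrt{m_r}.
\]
If both pieces are heavy, then $w$ is constant on $T$ and we use \eqref{eq:pilot}. Otherwise $\mu(T)\lesssim m_r$ and $w$ is affine on $T$, and we use \eqref{eq:affine}. In both cases $|\int_Tw\,d\xi|\lesssim\kappa_r\sqrt{m_r}(b_Q+b_{Q'})$. Each pair $(Q,Q')$ gives $O(\ell_r^{2d})$ sets $T$, so
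\begin{equation}\label{eq:scale}
\Bigl|\int(u_{r/2}-u_r)\,d\xi\Bigr|\lesssim\ell_r^{2d}\kappa_r\Bigl(r^{2-d}\sqrt{m_r}+\frac G{\sqrt{m_r}}\Bigr).
\end{equation}

\emph{The finest scale.} Let $Q\in\cD_h$ and $w=u-u_h$. By \eqref{eq:taylor}, the density of $\xi$ on $Q\cap\cX$ is within $2C_0h^s$ of a polynomial $R$. The set $\{|R|\le4C_0h^s\}$ contributes $O(b_Qh^{s+d})$ to $\int_Q|w|\,d|\xi|$. These contributions sum to $O(h^{s+2}+G/\ell_h)$.

Split the remainder of each piece $S$ into the $O(\ell_h)$ sets $T$ on which $2^j<\pm R/(4C_0h^s)\le2^{j+1}$. On $T$, the density of $\xi$ has constant sign and varies by a factor at most $6$. If $S$ is light, then
\[
\int_T|w|\,d|\xi|\le|\xi(T)|\sup_S|w|\lesssim\kappa_h\sqrt{m_h}\,b_Q .
\]
If $S$ is heavy, then $\rho$ also varies by a bounded factor on $T$. For $T$ of positive volume, \eqref{eq:pilot} and \eqref{eq:local} give
\[
\int_T|w|\,d|\xi|\lesssim\frac{|\xi(T)|}{\mu(T)}\int_T|w|\,d\mu
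\lesssim\kappa_h\Bigl(\|w\|_{L^2(S,\mu)}+\sqrt{m_h}\sup_S|w|\Bigr)\lesssim\kappa_h\sqrt{m_h}\,b_Q .
\]
Each cube contains $O(\ell_h^{d+1})$ sets $T$. Their total contribution is thus bounded by the right side of \eqref{eq:scale} with $r=h$.

\emph{The coarsest scale.} We have $|u_{r_0}|\le\osc_\cX u$ on heavy pieces and $|u_{r_0}|\le\osc_\cX u+C\omega_Q$ on light ones. By \eqref{eq:pilot} and \eqref{eq:affine},
\[
\Bigl|\int u_{r_0}\,d\xi\Bigr|\le C_{r_0}Zn^{-1/2}\osc_\cX u+C\ell_{r_0}^d\kappa_{r_0}\sqrt{m_{r_0}}\,r_0^{2-d}.
\]

Now add the three bounds. The terms involving neither $G$ nor $\osc_\cX u$ sum to $O(Z\delta_n(r_0))$. On $\mathcal G$, the coefficient of $G$ is at most a constant times
\[
\frac1{\ell_h}+\frac{(\log n)^{2d+2}}{\sqrt{nh^{s+d}}}\lesssim\frac1{\log n}.
\]
It is therefore below $1/4$ for large $n$.
\end{proof}

For $c\in\cK$, let $(\widetilde f_c,\widetilde g_c)$ be an optimal pair for $(\widetilde\mu,\widetilde\nu)$, and let $(f_c,g_c)$ be one for $(\mu,\nu)$. Gaps always refer to $(\mu,\nu)$. Optimality of the first pair for the pilots gives
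\begin{equation}\label{eq:basic}
G_c(\widetilde f_c,\widetilde g_c)\le\int(\widetilde f_c-f_c)\,d(\widetilde\mu-\mu)+\int(\widetilde g_c-g_c)\,d(\widetilde\nu-\nu).
\end{equation}
Apply \eqref{eq:trace} with $r_0=1$ to both integrals, and move the two terms $G/4$ to the left. On $\mathcal G$ this yields
\begin{equation}\label{eq:gap}
\sup_{c\in\cK}G_c(\widetilde f_c,\widetilde g_c)\lesssim Z\delta_n .
\end{equation}

\subsubsection*{Step 3: The sampling error}
Take $\sigma$ from Proposition~\ref{prop:costs}, and let $\eta_n=n^{-1/(1+\sigma)}$. Fix an $\eta_n$-net $\cC_n\subset\cC$ with
\[
\log(2|\cC_n|)\lesssim\eta_n^{-\sigma}\log^2n=n\eta_n\log^2n .
\]
Condition on the first halves, assume that $\mathcal G$ holds, and put $\overline G=Z\delta_n+\eta_n$.

\emph{Step 3.1: Covering the potentials.} For each scale $r$, partition $\cC_n$ into classes such that any two costs $c,c'$ in one class satisfy
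\[
\|c-c'\|_\infty\le r^{s+4},\qquad\|\widetilde f_c-\widetilde f_{c'}\|_\infty\le r^2,\qquad|(\widetilde f_c-\widetilde f_{c'})_S|\le r^{(s+4)/2}
\]
for all heavy pieces $S$ at scale $r$. Proposition~\ref{prop:costs}, Bronshtein's bound and the bound $O(\ell_r^dr^{-d})$ on the number of pieces show that $\exp(CH_r)$ classes suffice, where
\[
H_r=\ell_r^{d+1}r^{-d}+\ell_r^2r^{-\sigma(s+4)} .
\]

Let $c,c'$ lie in one class. The pairs $(\widetilde f_c,\widetilde g_c)$ and $(\widetilde f_{c'},\widetilde g_{c'}-r^{s+4})$ are both admissible for $c$. By \eqref{eq:gap}, their gaps are $O(\overline G+r^{s+4})$. Apply \eqref{eq:globalvar} to $\widetilde f_c-f_c$ and to $\widetilde f_{c'}-f_c$, and use the condition on the averages. This bounds the integral of $(\widetilde f_c-\widetilde f_{c'})^2$ over the heavy pieces by $O(\overline G+r^{s+4})$. The light pieces have total mass $O(\ell_r^{d+1}r^s)$, and on them the integrand is at most $r^4$. Hence
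\begin{equation}\label{eq:diam}
\|\widetilde f_c-\widetilde f_{c'}\|_{L^2(\mu)}^2\lesssim\overline G+\eps_r^2,\qquad\eps_r^2:=\ell_r^{d+1}r^{s+4}.
\end{equation}

\emph{Step 3.2: Chaining.} Let $r_*$ be the largest scale with $r_*^{s+4}\le\overline G$. Then $r_*\ge h$ and, for large $n$, $r_*^{s+4}\asymp\overline G$. By \eqref{eq:diam}, the classes at any scale $r\ge r_*$ have $L^2(\mu)$-diameter $O(\eps_r)$. Let $c(r)$ be a fixed representative of the class of $c$ at scale $r$, and write
\[
\widetilde f_c=\widetilde f_{c(1)}+\sum_{r_*<r\le1}\bigl(\widetilde f_{c(r/2)}-\widetilde f_{c(r)}\bigr)+\bigl(\widetilde f_c-\widetilde f_{c(r_*)}\bigr).
\]
There are $O(\log n)$ terms, and each takes at most $|\cC_n|$ values as $c$ varies. The term at scale $r$ in the sum also takes at most $\exp(CH_r)$ values. Let $\E'$ denote expectation over the second halves. By \eqref{eq:bern},
\begin{equation}\label{eq:chain}
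\E'\max_{c\in\cC_n}\Bigl|\int\widetilde f_c\,d(\widehat\mu_n'-\mu)\Bigr|\lesssim n^{-1/2}\sum_{r_*\le r\le1}\eps_r\sqrt{H_r}+\Bigl(\sqrt{\overline G\eta_n}+\eta_n\Bigr)(\log n)^C .
\end{equation}
Here
\begin{equation}\label{eq:summand}
\eps_r\sqrt{H_r}\le\ell_r^{d+1}r^{(s+4-d)/2}+\ell_r^{d+2}r^{(s+4)(1-\sigma)/2}.
\end{equation}
The first term of \eqref{eq:summand} contributes at most $\delta_n$ to \eqref{eq:chain}. The second contributes $O(n^{-1/2})$ if $\sigma<1$. If $\sigma=2$, it contributes at most $(n\eta_n)^{-1/2}(\log n)^C=\eta_n(\log n)^C$, because $r_*^{s+4}\gtrsim\eta_n$. Finally, $(\overline G\eta_n)^{1/2}(\log n)^C\le\overline G+\eta_n(\log n)^{2C}$. Thus \eqref{eq:chain} is $O(Z\delta_n+\eta_n(\log n)^C)$. The same argument applies to the functions $\widetilde g_c$.

\subsubsection*{Step 4: Conclusion}
For $c\in\cC$, let $\bar c$ be a nearest point of $\cC_n$, and set
\[
\widehat T_c=\int\widetilde f_{\bar c}\,d\widehat\mu_n'+\int\widetilde g_{\bar c}\,d\widehat\nu_n' .
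\]
We have $|T_c-T_{\bar c}|\le\eta_n$, and \eqref{eq:decomp} holds for $\bar c$. Also $\E Z\lesssim1$, $\PP(\mathcal G^c)\le2/n$, and $\widehat T_c$ is uniformly bounded. Steps 2 and 3 therefore give
\begin{equation}\label{eq:uniform}
\E\sup_{c\in\cC}\bigl|\widehat T_c-T_c(\mu,\nu)\bigr|\lesssim\delta_n+n^{-1/(1+\sigma)}(\log n)^C .
\end{equation}
Define $\widehat D$ by replacing $T_{c_\pi}(\mu,\nu)$ with $\widehat T_{c_\pi}$ in \eqref{eq:minmax}. Its error is at most the supremum in \eqref{eq:uniform}. For even $p$ we have $\sigma<1$, so the last term of \eqref{eq:uniform} is $o(n^{-1/2})$, and \eqref{eq:delta} gives (a). In every case $\sigma\le2$, which gives (b). \qed

\subsection{Proof of the lower bound}
We build measures on a cube $Q_*$ centered at the origin. It is chosen so small that translates of $Q_*$ and $2Q_*$ lie in $\cX$ and $\cY$, respectively. Translations do not change $D_{p,q}$, so we suppress them. Fix a probability measure $\mu_*$ whose density $\rho_*$ is the square of a $C^\infty$ function supported in the interior of $Q_*$. Fix also a closed cube $Q_0\subset Q_*$ disjoint from $\supp\rho_*$. Let
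\[
\cE(\mu)=\iint\|x-x'\|^{pq}\,d\mu(x)\,d\mu(x').
\]

\subsubsection*{Step 1: The parametric term}
Let $\nu_\lambda$ be the dilate of $\mu_*$ by $\lambda\in[3/2,2]$. Minkowski's inequality shows that the dilation is an optimal coupling, so $D_{p,q}^p(\mu_*,\nu_\lambda)=(\lambda^q-1)^p\cE(\mu_*)$. The Hellinger distance between $\nu_\lambda$ and $\nu_{\lambda'}$ is $O(|\lambda-\lambda'|)$. Le Cam's two-point method \cite[Theorem~2.2]{Tsy} gives $\mathcal R_n\gtrsim n^{-1/2}$. This proves (c) unless $s<d-4$, which we assume from now on.

\subsubsection*{Step 2: A family of densities}
In this subsection $h\asymp n^{-1/(s+d)}$ and $m=h^{s+d}\le1/n$. Divide $Q_0$ into $2M\asymp h^{-d}$ cubes of side $h$, grouped in adjacent pairs. Let $\beta_j^+$ and $\beta_j^-$ be rescaled copies of a fixed smooth probability density, supported in the middle halves of the two cubes of the $j$th pair. For $\theta\in[-1,1]^M$, let $\mu_\theta$ have density
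\[
(1-2Mm)\rho_*+m\sum_{j=1}^M\bigl((1+\theta_j)\beta_j^++(1-\theta_j)\beta_j^-\bigr).
\]
Let $\nu$ be the dilate of $\mu_0$ by $2^{1/q}$. All these measures belong to the model when $L\ge L_0$. Note that $Mm\asymp h^s$.

Dilation of one marginal was used for $D_{2,2}$ in \cite{KW2}. For general $p$ we use the relation
\[
|2b-a|^p+a^p-2b^p\asymp(a^{p/2}-b^{p/2})^2,\qquad a,b\ge0 .
\]
It holds because both sides are homogeneous of degree $p$, are positive for $a\ne b$, and vanish to exactly second order at $a=b>0$. Take $a=\|x-x'\|^q$ and $b=\|y-y'\|^q$, and integrate against couplings of $\mu_\theta$ and $\mu_0$. With $q'=pq/2\ge1$, we obtain
\begin{equation}\label{eq:dilate}
D_{p,q}^p(\mu_\theta,\nu)-2\cE(\mu_0)+\cE(\mu_\theta)\asymp D_{2,q'}^2(\mu_\theta,\mu_0).
\end{equation}

\subsubsection*{Step 3: Two priors}
We use moment matching, as in \cite{LNS}. Let $N=\lceil\log n\rceil$ and $\tau=N^{-3}$. By the Markov brothers' inequality, every polynomial $P$ of degree at most $N$ satisfies $|P(\tau^2)-P(0)|\le2N^2\tau^2\sup_{[0,1]}|P|$. By the Hahn--Banach theorem, there is a signed measure $\chi=\chi^+-\chi^-$ on $[0,1]$, of total variation at most $2N^2\tau^2=2\tau/N$, with $P(\tau^2)-P(0)=\int P\,d\chi$ for all such $P$.

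The measures $\delta_0+\chi^+$ and $\delta_{\tau^2}+\chi^-$ thus have equal moments of orders $0,\dots,N$. Normalize them, take square roots, and attach independent uniform signs. This gives symmetric laws $\Lambda_0,\Lambda_1$ on $[-1,1]$ whose first $N$ moments agree, with
\[
\int|t|\,d\Lambda_0(t)\le2\tau/N,\qquad\Lambda_1(\{\tau\})=\Lambda_1(\{-\tau\})\ge1/4 .
\]
Under prior $i\in\{0,1\}$, the coordinates $\theta_j$ are independent with law $\Lambda_i$.

Let $N_j^\pm$ be the number of observations in $\supp\beta_j^\pm$. The likelihood ratio with respect to $\mu_0^{\otimes n}$ is $\prod_j(1+\theta_j)^{N_j^+}(1-\theta_j)^{N_j^-}$. The two mixture distributions therefore agree on the event $\{\max_j(N_j^++N_j^-)\le N\}$. For every $\theta$, its complement has probability at most $M2^N/N!=o(1)$. So the mixtures are at total variation distance $o(1)$.

\subsubsection*{Step 4: Separation}
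Since $\|\cdot\|^{pq}$ is Lipschitz on bounded sets, we can write
\[
\cE(\mu_\theta)-\cE(\mu_0)=\sum_jw_j\theta_j+\sum_{i,j}w_{ij}\theta_i\theta_j,\qquad|w_j|\lesssim mh,\quad|w_{ij}|\lesssim m^2h .
\]
The $\theta_j$ are independent and centered. Hence, under either prior,
\begin{equation}\label{eq:marg}
\E|\cE(\mu_\theta)-\cE(\mu_0)|\lesssim mh\sqrt M+m^2hM\lesssim h^{s+1+d/2}=o(h^{s+2}\tau).
\end{equation}
Moving mass within each pair of cubes gives $D_{2,q'}^2(\mu_\theta,\mu_0)\lesssim h^2m\sum_j|\theta_j|$. Under prior $0$, this is $o_\PP(h^{s+2}\tau)$.

We claim that under prior $1$, with probability tending to one,
\begin{equation}\label{eq:claim}
D_{2,q'}^2(\mu_\theta,\mu_0)\gtrsim h^{s+2}\tau .
\end{equation}
Fix small closed balls $A_0,\dots,A_d\subset\{\rho_*>0\}$ around the vertices of a nondegenerate simplex. For $\mathbf x=(x_0,\dots,x_d)$, put $\Theta_{\mathbf x}(x)=(\|x-x_i\|^{q'})_{i=0}^d$. If $x_i\in A_i$ for all $i$, then
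\begin{equation}\label{eq:trilat}
\|\Theta_{\mathbf x}(x)-\Theta_{\mathbf x}(z)\|\gtrsim\|x-z\|,\qquad x\in Q_0,\ z\in Q_* .
\end{equation}
Indeed, $\|x-x_i\|\gtrsim1$, so the left side controls the numbers $\|x-x_i\|^2-\|z-x_i\|^2$. Their differences are $2\langle x-z,x_0-x_i\rangle$, and these control $x-z$.

Let $\gamma$ be optimal for $D_{2,q'}(\mu_\theta,\mu_0)$. Since $\mu_\theta(A_i)\gtrsim1$, averaging over $(x',y')\in A_i\times Q_*$ produces points $x_i\in A_i$ and $y_i\in Q_*$ with
\begin{equation}\label{eq:anchor}
\int\|\Theta_{\mathbf x}(x)-\Theta_{\mathbf y}(y)\|^2\,d\gamma(x,y)\lesssim D_{2,q'}^2(\mu_\theta,\mu_0)+n^{-2}.
\end{equation}
The term $n^{-2}$ allows us to take $(\mathbf x,\mathbf y)$ in a fixed $1/n$-net of $\prod_iA_i\times Q_*^{d+1}$, of cardinality at most $n^C$.

Fix a point of this net, and let $F_j=\supp\beta_j^+$. By \eqref{eq:trilat}, the set $\Theta_{\mathbf x}(F_j)$ lies at distance at least $2c_1h$ from $\Theta_{\mathbf x}(\supp\mu_0\setminus F_j)$, for some $c_1\gtrsim1$. The sets
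\[
F_j'=\{y:\operatorname{dist}(\Theta_{\mathbf y}(y),\Theta_{\mathbf x}(F_j))<c_1h\}
\]
are therefore disjoint, and they do not depend on $\theta$. If $x\in\supp\mu_0$ and exactly one of $x\in F_j$ and $y\in F_j'$ holds, then the integrand in \eqref{eq:anchor} is at least $c_1^2h^2$. A given $(x,y)$ has this property for at most two indices $j$. So, for every coupling of $\mu_\theta$ and $\mu_0$, the left side of \eqref{eq:anchor} is at least
\[
\tfrac12c_1^2h^2\sum_{j=1}^M\bigl|m(1+\theta_j)-\mu_0(F_j')\bigr| .
\]
The summands are independent, and each is at least $m\tau$ with probability at least $1/4$. By Hoeffding's inequality, the sum is at least $Mm\tau/8$ except with probability $\exp(-M/32)$. Since $M\asymp n^{d/(s+d)}$, we may take a union bound over the net. As $n^{-2}=o(h^{s+2}\tau)$, this proves \eqref{eq:claim}.

By \eqref{eq:dilate}--\eqref{eq:claim}, the quantity $D_{p,q}^p(\mu_\theta,\nu)-\cE(\mu_0)$ is $o_\PP(h^{s+2}\tau)$ under prior $0$. Under prior $1$, it is at least a constant times $h^{s+2}\tau$ with probability tending to one. The sample from $\nu$ carries no information about $\theta$. By Step 3, the method of two fuzzy hypotheses \cite[Theorem~2.15]{Tsy} gives
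\[
\mathcal R_n\gtrsim h^{s+2}\tau\asymp n^{-\frac{s+2}{s+d}}(\log n)^{-3}.
\]
This proves (c). \qed

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

We keep the notation of the upper bound, with $2n$ observations from each measure; if the sample size is odd, one observation is discarded. Here $\sigma<1$ and $s>d-4$. Let $c^*=c_{\gamma^*}$.

\subsubsection*{Step 1: Uniqueness of the potentials}
Take two optimal pairs for $c^*$. Then $e=0$ almost everywhere on $\cX$, and inequality \eqref{eq:point} of Appendix~\ref{app:var} gives $u(z)-u(x)\le o(\|z-x\|)$ at almost every $x\in\cX$. So $\nabla u=0$ almost everywhere on the convex body $\cX$, and $u=0$ there by normalization. In the same way, the second potentials differ by a constant on $\cY$. The constant is zero because the dual values agree.

The Arzel\`a--Ascoli theorem now gives the following property.
\begin{quote}
$(\ast)$ If $c_j\in\cK$ converge uniformly to $c^*$, and $(f_j,g_j)$ is admissible for $c_j$ with gap tending to zero, then $f_j\to f^*$ uniformly on $\cX$ and $g_j\to g^*$ uniformly on $\cY$.
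\end{quote}

\subsubsection*{Step 2: Linearization}
Let $c_n\in\cC$ be random costs, possibly depending on all the data, with $\|c_n-c^*\|_\infty\to0$ in probability. We claim that
\begin{equation}\label{eq:linear}
\widehat T_{c_n}-T_{c_n}(\mu,\nu)=W_n+o_\PP(n^{-1/2}),\qquad W_n:=\int f^*d(\widehat\mu_n'-\mu)+\int g^*d(\widehat\nu_n'-\nu).
\end{equation}
Since $\eta_n=o(n^{-1/2})$, we may assume $c_n\in\cC_n$. By \eqref{eq:gap} and $(\ast)$, both $(\widetilde f_{c_n},\widetilde g_{c_n})$ and $(f_{c_n},g_{c_n})$ converge to $(f^*,g^*)$ uniformly on $\cX\times\cY$, in probability. For each fixed $r_0$, inequalities \eqref{eq:basic} and \eqref{eq:trace} then give
\[
G_{c_n}(\widetilde f_{c_n},\widetilde g_{c_n})\le CZ\delta_n(r_0)+o_\PP(n^{-1/2}).
\]
As $\lim_{r_0\to0}\limsup_n\sqrt n\,\delta_n(r_0)=0$, the gap is $o_\PP(n^{-1/2})$.

For the sampling error, consider the costs $c\in\cC_n$ with $\|\widetilde f_c-f^*\|_{L^2(\mu)}\le\eps_{r_0}$. They include $c_n$ with probability tending to one. Repeat the chaining of Step 3.2 for $\widetilde f_c-f^*$, starting at scale $r_0$. The first term, $\widetilde f_{c(r_0)}-f^*$, has norm $O(\eps_{r_0})$ and takes at most $\exp(CH_{r_0})$ values. On $\mathcal G$ we obtain
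\[
\sqrt n\,\E'\max_c\Bigl|\int(\widetilde f_c-f^*)\,d(\widehat\mu_n'-\mu)\Bigr|\lesssim\sum_{r\le r_0}\eps_r\sqrt{H_r}+o(1).
\]
The remainder is $o(1)$ because $\overline G\lesssim n^{-1/2}\log n$ and $\sqrt n\,\eta_n$ decays as a power of $n$. By \eqref{eq:summand}, the sum tends to zero with $r_0$. The same holds on the $\nu$ side, so \eqref{eq:decomp} gives \eqref{eq:linear}.

\subsubsection*{Step 3: A variational formula}
The half-space representation of \cite[Lemma~3.4]{LOW1} provides $\kappa>0$ such that, on $\Omega$,
\[
k_0(x,x'):=\kappa-\|x-x'\|=2\kappa\,\PP(x,x'\in H).
\]
Here $H$ is a random half-space with uniform normal and with offset uniform in a large interval. Thus $k_0$ is positive semidefinite. Let $\|\cdot\|_*$ be the Hilbert seminorm on signed measures on $\Omega$ with kernel $k_0^2$. Let $\|\cdot\|_\otimes$ be the one on $\Omega^2$ with kernel $k_0(x,x')k_0(y,y')$. The latter is a norm: if $\|\zeta\|_\otimes=0$, then $\zeta(H\times H')=0$ for almost every pair of half-spaces, so the Fourier transform of $\zeta$ vanishes.

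Since $k=(k_0(x,x')-k_0(y,y'))^2$, a signed measure $\zeta$ with marginals $\zeta_1,\zeta_2$ satisfies $J(\zeta)=\|\zeta_1\|_*^2+\|\zeta_2\|_*^2-2\|\zeta\|_\otimes^2$. Combining this with $J(\gamma)=\int c_\pi\,d\gamma-J(\pi)+J(\gamma-\pi)$ gives a variant of the dual formula of \cite{LOW1}:
\[
\Psi(\pi):=T_{c_\pi}(\mu,\nu)-J(\pi)+\|\mu-\pi_1\|_*^2+\|\nu-\pi_2\|_*^2=\min_{\gamma\in\Pi(\mu,\nu)}\bigl\{J(\gamma)+2\|\gamma-\pi\|_\otimes^2\bigr\}.
\]
The function $\Psi$ is continuous on the weakly compact set $\cP(\Omega^2)$. Its minimum is $D_2^2(\mu,\nu)$, attained only at $\gamma^*$.

\subsubsection*{Step 4: Conclusion}
Define $\widehat\Psi$ by replacing $T_{c_\pi}(\mu,\nu)$, $\mu$ and $\nu$ with $\widehat T_{c_\pi}$, $\widehat\mu_n'$ and $\widehat\nu_n'$ in the definition of $\Psi$. Let $\widehat\pi$ minimize $\widehat\Psi$ to within $1/n$. We have $\E\|\widehat\mu_n'-\mu\|_*^2\lesssim1/n$ and
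\[
\bigl|\|\widehat\mu_n'-\pi_1\|_*^2-\|\mu-\pi_1\|_*^2\bigr|\le2\|\widehat\mu_n'-\mu\|_*\|\mu-\pi_1\|_*+\|\widehat\mu_n'-\mu\|_*^2,
\]
and likewise for $\nu$. With \eqref{eq:uniform}, this gives $\sup|\widehat\Psi-\Psi|\to0$ in probability. Hence $\widehat\pi\to\gamma^*$ weakly in probability. It follows that $\|c_{\widehat\pi}-c^*\|_\infty$, $\|\mu-\widehat\pi_1\|_*$ and $\|\nu-\widehat\pi_2\|_*$ tend to zero in probability.

By \eqref{eq:linear} and the last display, $\widehat\Psi(\pi)-\Psi(\pi)=W_n+o_\PP(n^{-1/2})$ for both $\pi=\widehat\pi$ and $\pi=\gamma^*$. Since $\Psi(\widehat\pi)\ge\Psi(\gamma^*)$ and $\widehat\Psi(\widehat\pi)\le\widehat\Psi(\gamma^*)+1/n$,
\[
\widehat\Psi(\widehat\pi)=D_2^2(\mu,\nu)+W_n+o_\PP(n^{-1/2}).
\]
Exchange the two halves of the data, and let $\widehat D_{2n}$ be the average of the two estimates. Its error is the centered average of $f^*$ and $g^*$ over the full samples, plus $o_\PP(n^{-1/2})$. The classical central limit theorem gives the first claim. Let $\widehat V_{2n}$ be the sum of the empirical variances of the two potentials used in $\widehat T_{c_{\widehat\pi}}$. These potentials converge uniformly to $f^*$ and $g^*$, so $\widehat V_{2n}\to V$ in probability. \qed

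\appendix

\section{Proof of Proposition~\ref{prop:linked}}\label{app:A}

We argue by induction on $d$. Let $\vartheta(t)=(1-t)V_0+tV_1$, where $V_0,V_1$ are independent and uniform on $(0,1)$. For each $t$, the density of $\vartheta(t)$ is at most $2$. For $d=1$, the set $E$ is a union of boundedly many open intervals and points, and affine images of $\vartheta$ link the intervals.

Let $d\ge2$. By Theorem~\ref{thm:kur}, it suffices to treat one band $\{x'\in E',\ a(x')<x_d<b(x')\}$. Here $\diam E'\le R$ and $0<b-a\le R$. The part over $\{b-a\le\tau R\}$ has volume at most $\tau R^d$. Split the rest of $E'$ into $O(1+\log(1/\tau))$ sets on each of which $b-a$ varies by a factor at most $2$. These sets have bounded complexity, so the induction hypothesis applies to them. Partition the band according to the resulting sets $S'\subset\R^{d-1}$. The number and the complexity of the parts are as claimed.

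Parts over null sets are null. Parts over sets of volume $O(\tau R^{d-1})$ have volume $O(\tau R^d)$. It remains to consider the part $S$ over a set $S'$ linked by a random curve $\Gamma'$. The map
\[
\Xi(x',t)=\bigl(x',\,(1-t)a(x')+tb(x')\bigr)
\]
sends $U_{S'}\otimes U_{(0,1)}$ to a measure between $\frac12U_S$ and $2U_S$. Take $\vartheta$ independent of $\Gamma'$, and set $\Gamma(t)=\Xi(\Gamma'(t),\vartheta(t))$. This curve satisfies (i) and (ii) of Definition~\ref{def:linked}. It is $C^1$ and has bounded complexity. Its speed is $O(R)$, because $\nabla a$ and $\nabla b$ are bounded and $b-a\le R$. \qed

\section{Proofs for Section~\ref{sec:duality}}

\subsection{Proof of Proposition~\ref{prop:costs}}\label{app:costs}

\subsubsection*{Semiconcavity}
The kernel $k$ is bounded and Lipschitz on $B^2\times\Omega^2$. As a function of $x$, it equals $\varphi(\|x-x'\|)$, where $\varphi(t)=F(t^q)$, $F(v)=|v-b|^p$ and $b=\|y-y'\|^q\ge0$. We have $F'(v)\le pv^{p-1}$ and $F''\lesssim1$. So $\varphi'(0)\le0$ and, for $0<t\le2\sqrt d$,
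\[
\varphi''(t)=q^2t^{2q-2}F''(t^q)+q(q-1)t^{q-2}F'(t^q)\le C+Ct^{pq-2}\le2A
\]
if $A$ is large. Then $At^2-\varphi(t)$ is convex and nondecreasing, so $A\|x-x'\|^2-k$ is convex in $x$. The same holds in $y$. Averaging over $\pi$ and enlarging $A$ gives $\cC\subset\cK$.

\subsubsection*{Entropy for general $p$}
Draw $N\asymp\eta^{-2}\log(2/\eta)$ independent points from $\pi$. By Hoeffding's inequality on an $\eta$-net of $B^2$, some realization has an empirical measure $\pi_N$ with $\|c_\pi-c_{\pi_N}\|_\infty\lesssim\eta$. Rounding the points to a grid of mesh $\eta$ changes the cost by $O(\eta)$. The logarithm of the number of possible outcomes is $O(N\log(2/\eta))$.

\subsubsection*{Entropy for even $p$}
By the binomial theorem, it suffices to treat the functions
\[
c(x,y)=\int\|x-x'\|^\alpha\|y-y'\|^{\alpha'}\,d\pi(x',y')
\]
for fixed $\alpha,\alpha'\in\{0\}\cup[1,\infty)$. A smooth dyadic partition of unity gives $\|x\|^\alpha=\sum_{i\ge0}2^{-i}\chi_i(2^ix)$ on $[-2,2]^d$. The functions $\chi_i$ are supported in a fixed ball and have bounded $C^{2d+1}$ norms. For $\alpha=0$ one term suffices. Let $\chi_j'$ be the corresponding functions for $\alpha'$. Then $c$ is the sum, over $i,j\ge0$ and over boxes $I\in\cD_{2^{-i}}\times\cD_{2^{-j}}$, of
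\[
c_I(x,y)=2^{-i-j}\int_I\chi_i(2^i(x-x'))\,\chi_j'(2^j(y-y'))\,d\pi(x',y').
\]
Rescale $I$ to the unit cube of $\R^{2d}$. Then $c_I$ is supported in a fixed cube and has $C^{2d+1}$ norm $O(2^{-i-j}\pi(I))$. For fixed $(i,j)$, the corresponding enlargements of the boxes $I$ have bounded overlap. To approximate $c$ within $O(\eta)$, it is therefore enough to approximate each $c_I$ on its enlarged box within $O(2^{-(i+j)/2}\eta)$.

Put $t_I=2^{-(i+j)/2}\pi(I)/\eta$. If $t_I\le1$, approximate $c_I$ by zero. If $t_I>1$, then $i+j\lesssim\log(2/\eta)$, so recording $i,j,I$ and $\lceil t_I\rceil$ takes $O(\log(2/\eta))$ bits. By the Kolmogorov--Tikhomirov bound, the approximation to $c_I$ then takes $O(t_I^{2d/(2d+1)})$ further bits. Since $\sigma=4d/(4d+1)\ge2d/(2d+1)$, the total length is $O(\log(2/\eta)\sum t_I^\sigma)$. By H\"older's inequality,
\[
\sum_{i,j}\sum_It_I^\sigma\le\eta^{-\sigma}\sum_{i,j}2^{d(i+j)(1-\sigma)}2^{-\sigma(i+j)/2}=\eta^{-\sigma}\sum_{i,j}2^{-\frac{d(i+j)}{4d+1}}\lesssim\eta^{-\sigma}.
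\]
This proves the entropy bound. \qed

\subsection{Proof of Proposition~\ref{prop:var}}\label{app:var}

\subsubsection*{Step 1: The numbers $\omega_Q$}
Extend $\phi=A\|x\|^2-f$ and $\phi'=A\|x\|^2-f'$ from $B$ to convex functions on $\R^d$ with bounded Lipschitz constants. Then $u=\phi-\phi'$ on $B$. Set
\[
\omega_Q=r\diam\partial\phi(3Q)+r\diam\partial\phi'(3Q).
\]
The bound $\omega_Q\lesssim r$ and statement (i) follow at once.

Let $x_Q$ be the center of $Q$, let $t=3dr$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Put
\[
\Delta_{Q,i}=\phi(x_Q+t\mathbf e_i)+\phi(x_Q-t\mathbf e_i)-2\phi(x_Q).
\]
After subtracting a supporting affine function at $x_Q$, we have $0\le\phi\le\sum_i\Delta_{Q,i}$ on the convex hull of the points $x_Q\pm t\mathbf e_i$. This hull contains the $r$-neighborhood of $3Q$, so $r\diam\partial\phi(3Q)\le2\sum_i\Delta_{Q,i}$. Along a row of cubes in direction $\mathbf e_i$, the sum of the $\Delta_{Q,i}$ telescopes to $O(r)$. There are $r^{1-d}$ rows in each direction. The same applies to $\phi'$, and so $\sum_Q\omega_Q\lesssim r^{2-d}$.

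\subsubsection*{Step 2: A pointwise inequality}
For $\gamma$-almost every $(x,y)$, the function $f$ is differentiable at $x$ and $f(x)+g(y)=c(x,y)$. By semiconcavity, there is a vector $\zeta$ with
\[
c(z,y)\le c(x,y)+\langle\zeta,z-x\rangle+A\|z-x\|^2,\qquad z\in B .
\]
Since $f(z)-f(x)\le c(z,y)-c(x,y)$ and $x$ is interior to $B$, necessarily $\zeta=\nabla f(x)$. Now use $f'(z)\le c(z,y)-g'(y)$, and average over $y$ given $x$. This gives
\[
f'(z)-f'(x)\le e(x)+\langle\nabla f(x),z-x\rangle+A\|z-x\|^2 .
\]
Equivalently, for $\mu$-almost every $x$ and every $z\in B$,
\begin{equation}\label{eq:point}
u(z)-u(x)\le e(x)+\phi(z)-\phi(x)-\langle\nabla\phi(x),z-x\rangle .
\end{equation}

If $Q$ contains a heavy piece, then $\mu(Q)>m_r$. So \eqref{eq:point} holds at some $x\in Q$ with $e(x)\le G_Q/m_r$. On the ball of radius $r$ around $x$, which lies in $3Q$, it follows that $\lambda_Q(z)-\lambda_Q(x)\le G_Q/m_r+C\omega_Q$. This bounds $r\|\nabla\lambda_Q\|$, and (ii) follows from (i).

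\subsubsection*{Step 3: Summing along a curve}
Let $S\subset Q$ be heavy, with linking curve $\Gamma$. Fix $N\ge1$, and let $\theta$ be uniform on $(0,1)$ and independent of $\Gamma$. Put
\[
x_0=\Gamma(0),\qquad x_i=\Gamma\Bigl(\frac{i-1+\theta}N\Bigr)\quad(1\le i\le N),\qquad x_{N+1}=\Gamma(1).
\]
The density $\rho$ is positive on $S$. By Definition~\ref{def:linked}(ii), almost surely $\phi$ is differentiable at every $x_i$ and \eqref{eq:point} holds there. Let $v_i=x_{i+1}-x_i$ and $\zeta_i=\nabla\phi(x_i)-\nabla\phi(x_0)$. By \eqref{eq:point} and convexity,
\[
u(x_{N+1})-u(x_0)\le\sum_{i=0}^Ne(x_i)+\sum_{i=0}^N\langle\zeta_{i+1}-\zeta_i,v_i\rangle .
\]
Summation by parts turns the last sum into $\langle\zeta_{N+1},v_N\rangle-\sum_{i=1}^N\langle\zeta_i,v_i-v_{i-1}\rangle$. We have $\|\zeta_i\|\le\omega_Q/r$ and $\|v_i\|\lesssim r/N$. All time steps but the first and the last equal $1/N$, and $\dot\Gamma$ has total variation $O(r)$. Hence $\sum_i\|v_i-v_{i-1}\|\lesssim r/N$, and the last sum is at most $C\omega_Q/N$.

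Let $Y=(u(\Gamma(1))-u(\Gamma(0)))_+$ and $\bar e=\int_0^1e(\Gamma(t))\,dt$. Averaging over $\theta$ gives, almost surely and for all $N\ge1$,
\[
Y\le e(\Gamma(0))+N\bar e+C\omega_Q/N .
\]
Optimizing over $N$ yields $Y\le e(\Gamma(0))+\bar e+C\sqrt{\omega_Q\bar e}$. Since also $Y\le\osc_Qu$,
\[
Y^2\lesssim\osc_Qu\cdot\bigl(e(\Gamma(0))+\bar e\bigr)+\omega_Q\bar e .
\]
Take expectations. By Definition~\ref{def:linked}(i), $\E Y^2\ge K^{-1}\Var_{U_S}u$. By Definition~\ref{def:linked}(ii), the expectation of the right side is $O\bigl((\omega_Q+\osc_Qu)\int e\,dU_S\bigr)$. Finally, $\mu(\cdot\mid S)$ lies between $\frac14U_S$ and $4U_S$, which gives (iii). \qed

\section{Proof of Lemma~\ref{lem:pilot}}\label{app:C}

Let $Z_\mu=1+\sqrt n\,\Delta_n(\mu)$ and $t\ge1$. For each $j\ge0$ with $v_j:=2^{1-j}\ge1/n$, apply \eqref{eq:vc} with $v=v_j$ and with $t+j+1$ in place of $t$. Outside an event of probability at most $\exp(-t)$, for every such $j$ and every $S\in\cS$ with $v_j/2<\mu(S)+1/n\le v_j$,
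\[
|\widehat\mu_n(S)-\mu(S)|\lesssim t(j+1)\sqrt{v_j/n}\lesssim tn^{-1/2}\psi(\mu(S)+1/n).
\]
Thus $\PP(Z_\mu>C_2t)\le\exp(-t)$. Define $Z_\nu$ in the same way, and let $Z=Z_\mu\vee Z_\nu$.

Since $\mu\in\cP_s(\cX)$, we have $\Delta_n(\widetilde\mu)\le\Delta_n(\mu)+1/n\le Zn^{-1/2}$. With $a=\mu(S)$ and $b=\widetilde\mu(S)$, the triangle inequality gives
\[
|a-b|\le Zn^{-1/2}\bigl(\psi(a+1/n)+\psi(b+1/n)\bigr).
\]
On $\mathcal G$, the right side is $O\bigl(n^{-1/2}(\log n)^2\sqrt{a+b+1/n}\bigr)$. Hence $b\lesssim a+(\log n)^4/n\lesssim a+r^{s+d}$ for every scale $r\ge h$. Substitute this back, using that $\psi$ increases and that $\psi(t)/\sqrt t$ decreases. We obtain
\[
|a-b|\lesssim Zn^{-1/2}\psi(a+r^{s+d})\lesssim Z\ell_rn^{-1/2}\bigl(\sqrt a+\sqrt{m_r}\bigr),
\]
which is \eqref{eq:pilot}. \qed

\end{document}
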